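# Lorentzian Regge Cosmology without Timelike Building Blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

It is examined whether Lorentzian Regge calculus needs timelike building blocks to describe a cosmological spacetime, as results on 4-frusta have suggested.

The timelike struts of the frustum model are traced back to its symmetry. They are shown to be unavoidable at any causally regular, isotropic vertex of a lattice of prisms.

A lattice with mutually dual consecutive slices evades this obstruction, and its Regge action is obtained in closed form. It yields causally regular triangulations with exclusively spacelike tetrahedra which solve every Regge equation exactly. Under an explicit non-degeneracy condition, these solutions are proven to converge at second order to a prescribed Bianchi I spacetime with a scalar field. The result covers all Kasner spacetimes that are not flat, the Friedmann universe with a massless scalar field, and accelerating Friedmann universes including de Sitter space.

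## 1 Introduction

The Lorentzian EPRL spin-foam model [3] contains only spacelike tetrahedra. Its semi-classical limit at a single vertex is well understood [4], whereas timelike faces bring considerable difficulties [5]. It therefore matters whether spacelike building blocks suffice to approximate solutions of general relativity.

The dissertation [1], building on [2], presents evidence that they do not. There, spatially flat cosmology is modelled with Lorentzian 4-frusta. Causal regularity, real solutions of the symmetry reduced Regge equations and a continuum limit are found only when the cells between neighboring slices are timelike. The need for such cells is a central theme of [1], with the caveat that the symmetry reduction is restrictive. Spatially spherical models show similar causality violations [6,7], and irregular light cones are generic off-shell [8].

Regge solutions approximating the Kasner spacetime were studied in [9–12]. These lattices contain timelike edges, and convergence is assessed numerically or by formal expansions. The closest construction to ours is null-strut calculus [13,14], which alternates a spatial lattice with its dual and connects the two by lightlike edges. We adopt this staggering, but let the struts be spacelike and dynamical. To our knowledge, no convergence proof for causally regular, entirely spacelike Regge cosmologies has been given.

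To state the result, consider on $[t_0,t_{\rm f}]\times\mathbb R^3/\mathbb Z^3$ the metric
$$
ds^2=dt^2-\sum_i a_i(t)^2dx_i^2 ,\tag{1.1}
$$
coupled to a homogeneous scalar field $\phi$ with smooth potential $W(\phi)$. We set $\kappa=8\pi G_{\rm N}$, $H_i=\dot a_i/a_i$ and $u_i=a_i^2H_i$. In sums over $k$, the indices $i,j$ denote the other two directions. With $e_2=\sum_kH_iH_j$, define
$$
\Xi:=\sum_k\big(\kappa\dot\phi^2-2H_iH_j\big)u_k^2+\frac23\big(\kappa\dot\phi^2+e_2\big)\sum_ku_iu_j .\tag{1.2}
$$

**Theorem.** *Let $(a_i,\phi)$ solve the Einstein–scalar equations, with $\Xi\neq0$ on $[t_0,t_{\rm f}]$. For every sufficiently large $L$ there is a Lorentzian triangulation, whose slices $n=0,\dots,n_*$ are subdivided lattices of $L^3$ boxes with edge lengths $l_{n,i}$ and field values $\phi_n$, with the following properties.*

1. *Every tetrahedron, and hence every triangle and edge, is spacelike.*
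2. *Hinge, edge and vertex causality hold throughout the bulk.*
3. *The Regge equation of every bulk edge and the scalar field equations hold exactly, with the matter action of Sec. 3.2. If $W=0$ and $\dot\phi=0$, the vacuum Regge equations hold.*
4. *There are times $t_0<t_1<\dots<t_{n_*}=t_{\rm f}+O(L^{-1})$ such that, uniformly in $n$,*
$$
L\,l_{n,i}=a_i(t_n)+O(L^{-2}),\qquad \phi_n=\phi(t_n)+O(L^{-2}).
$$
*The piecewise flat metric converges uniformly to (1.1), with error $O(L^{-1})$.*

The statements of [1,2] about frusta are not contradicted, and their vertex causality obstruction is generalized in Sec. 2.4. The theorem shows that this obstruction belongs to the lattice and not to Lorentzian cosmology. It also goes beyond [1,2] by solving all simplicial equations, by allowing anisotropy and a potential, and by proving convergence of solutions.

## 2 Kinematics

### 2.1 The staggered lattice

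We use lattice coordinates $(\vartheta,X)$ with $X\in\mathbb R^3/L\mathbb Z^3$ and $L\ge3$. The $n$th slice lies at $\vartheta=n$ and carries the cubic lattice $\mathbb Z^3+\frac n2(1,1,1)$. Each vertex is joined by *struts* to the eight nearest vertices of the next slice.

Consider one slab, with coordinates shifted so that $0\le\vartheta\le1$ and the lower lattice is $\mathbb Z^3$. For each $\sigma\in\{-,+\}^3$ it contains the cells
$$
C_\sigma:\qquad |X_i-X^0_i|\le\begin{cases}(1-\vartheta)/2,&\sigma_i=-,\quad X_i^0\in\mathbb Z+\frac12,\\ \vartheta/2,&\sigma_i=+,\quad X^0_i\in\mathbb Z.\end{cases}\tag{2.1}
$$
At fixed $\vartheta$, the two families of intervals tile each axis. The cells therefore tile the slab face to face, with one cell of each type per site. Each is the convex hull of a box in the lower slice and its dual box in the upper slice. In particular, $C_{---}$ and $C_{+++}$ are pyramids over 3-dimensional boxes.

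Let $l_i^-$ and $l_i^+$ be the edge lengths of the lower and upper slice, and let all struts be spacelike with length $m$. Writing $c_i=l_i^{\sigma_i}$, the cell $C_\sigma$ carries the flat metric
$$
g_\sigma=h_\sigma^2\,d\vartheta^2-\sum_ic_i^2\,dX_i^2,\qquad 4h_\sigma^2=c_1^2+c_2^2+c_3^2-4m^2 .\tag{2.2}
$$

The two lateral facets in direction $i$ are given by equality in (2.1). Their induced metric is
$$
\big(h_\sigma^2-\tfrac14c_i^2\big)d\vartheta^2-c_j^2dX_j^2-c_k^2dX_k^2 .
$$
It does not depend on $\sigma_i$, so adjacent cells are glued isometrically. All 3-cells are spacelike if
$$
0<2h_\sigma<\min_ic_i\qquad\text{for all }\sigma ,\tag{2.3}
$$
which we assume from now on.

### 2.2 Causal regularity

Hinge, edge and vertex causality [1,7] require exactly one future and one past light cone at the respective subcells. We show that this holds at every bulk point $x$.

The tangent cone of a cell at $x$ is an intersection of half-spaces with spacelike boundaries. Each half-space either contains all future causal directions or none of them. Hence the cell contains the entire future cone if it contains the direction $\partial_\vartheta$, and no future causal direction otherwise.

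No facet is parallel to $\partial_\vartheta$. The ray from $x$ along $\partial_\vartheta$ thus enters the interior of exactly one cell, and there is exactly one future cone. The past is treated in the same way.

### 2.3 Triangulation

The 2-cells of the lattice are rectangles in the slices and isosceles triangles between them. We subdivide the lattice in three translation-invariant steps, without changing its geometry:

1. Each rectangle is cut along a diagonal.
2. Each 3-cell is coned from its barycenter.
3. Each 4-cell is coned from an interior point $P$, fixed in lattice coordinates.

Tetrahedra inside 3-cells are spacelike by (2.3). Every other tetrahedron is the cone from $P$ over a triangle in the boundary of a 4-cell. Such a triangle lies in a facet, so its projection along $\partial_\vartheta$ spans a plane in $X$-space. We choose $P$ so that its projection avoids these finitely many planes.

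Each of the remaining tetrahedra then lies in a hyperplane $\vartheta=\beta+\sum_i\alpha_iX_i$, which is spacelike if $h_\sigma^2\sum_i\alpha_i^2/c_i^2<1$. Only finitely many $\alpha$ occur, and they do not depend on the lengths. Consequently, there is a numerical constant $c_*\in(0,1]$ such that all tetrahedra are spacelike whenever
$$
0<2h_\sigma<c_*\min_ic_i\qquad\text{for all }\sigma .\tag{2.4}
$$
Since the geometry is unchanged, Sec. 2.2 applies to the triangulation as well.

### 2.4 Why frusta require timelike struts

Vertex causality means that the timelike directions at a vertex form two disjoint open 3-balls in its link. Call a complex a *lattice of prisms* if its cells are combinatorially products of spatial cells with intervals. Call a bulk vertex *isotropic* if the tetrahedral group $A_4$ acts on its star by cellular isometries which fix the two struts and act on the spatial link $S^2$ in the standard way.

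**Proposition 1.** *At an isotropic, causally regular vertex of a lattice of prisms, both struts are timelike. Hence so is every cell that contains one of them.*

*Proof.* The group $A_4$ has no subgroup of index two, so it preserves each of the two balls. By Smith's theorem, a finite $p$-group acting on a manifold with the mod $p$ homology of a point has a fixed point [17]. The subgroup $\mathbb Z_2^2\subset A_4$ therefore fixes a direction in each ball.

The link of the vertex is the suspension of $S^2$, with the struts as its poles. Since $\mathbb Z_2^2$ fixes no point of $S^2$, the poles are its only fixed directions. ∎

This contains the vertex causality result of [1,2]. It applies equally to the closed models built from the 5-, 16- and 600-cell [16], and it needs neither global homogeneity nor equations of motion.

The staggered lattice with equal $l_i$ is just as isotropic. There, however, the symmetry axis of a vertex runs through the interior of two pyramids, and no subcell is forced to be timelike.

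## 3 The action

### 3.1 Lorentzian Regge action

We follow the angle conventions of [15]. A wedge between two spacelike facets is *thick* if it contains one half of the light cone, and *thin* otherwise. Let $\theta\ge0$ be the boost angle between its facets.

Every bulk hinge $t$ has exactly two thick wedges by Sec. 2.2. The imaginary parts of the dihedral angles thus cancel, leaving
$$
\delta_t=\sum_{\rm thick}\theta-\sum_{\rm thin}\theta,\qquad S_{\rm R}=\sum_tA_t\,\delta_t .\tag{3.1}
$$
The same expression on boundary hinges supplies the boundary term. The action is additive over cells and unchanged by the subdivision.

Appendix A shows that the contribution of one slab, per site, is
$$
S_{\rm R}^{(n)}=-\sum_{k}\ \sum_{c\in\{l_k^-,\,l_k^+\}}c\int_{l_i^-}^{l_i^+}\!d\alpha\int_{l_j^-}^{l_j^+}\!d\beta\ \frac1{\sqrt{\alpha^2+\beta^2+c^2-4m^2}}\ ,\tag{3.2}
$$
where the sum over $c$ always has two terms. This formula is exact.

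### 3.2 A minimally coupled scalar field

The field is placed on the vertices of the unsubdivided lattice. Since all Regge equations will be imposed, its action must be defined for arbitrary edge lengths.

To each cell $C$ we assign a constant metric $g_C$ in lattice coordinates:

- $-g_{ii}$ is the mean squared length of the lattice edges of $C$ in direction $i$.
- $g_{00}+\frac14\sum_ig_{ii}$ is minus the mean squared length of its eight struts.
- The off-diagonal components are those of one fixed 4-simplex of $C$.

This prescription reproduces every constant metric exactly. Let $\partial_i\phi$ be the mean difference of $\phi$ along the edges in direction $i$. Let $\partial_0\phi$ and $\bar\phi$ be the difference and the mean of the averages of $\phi$ over the upper and the lower vertices. Then
$$
S_\phi=\sum_C\omega_\sigma\sqrt{|\det g_C|}\,\Big(\tfrac12g_C^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-W(\bar\phi)\Big).\tag{3.3}
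$$
The coordinate volume $\omega_\sigma$ of the cell is $1/4$ for the two pyramids and $1/12$ otherwise.

On homogeneous configurations, one slab contributes per site
$$
S^{(n)}_\phi=\sum_\sigma\omega_\sigma\,c_1c_2c_3\Big(\frac{(\phi_{n+1}-\phi_n)^2}{2h_\sigma}-h_\sigma W(\bar\phi)\Big).\tag{3.4}
$$
The total action is $S=S_{\rm R}/\kappa+S_\phi$.

## 4 Regge equations

Stationarity within a symmetric ansatz does not in general imply the Regge equations, since a triangulation breaks the symmetry of the ansatz. Here it does. The argument combines symmetric criticality [19] with the fact that the area of a right triangle is stationary in its hypotenuse, familiar from the hypercubic lattice [18].

**Proposition 2.** *Let a homogeneous configuration satisfy (2.4), and let $\sum_n(S^{(n)}_{\rm R}/\kappa+S^{(n)}_\phi)$ be stationary with respect to all $m_n$ and all bulk $l_{n,i}$ and $\phi_n$. Then $S$ is stationary with respect to every bulk edge length of the triangulation and every bulk field value.*

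*Proof.* The Schläfli identity gives $\partial S_{\rm R}/\partial l_e=\sum_{t\supset e}\delta_t\,\partial A_t/\partial l_e$. Only triangles contained in 2-cells of the lattice can have $\delta_t\ne0$.

Consider first an edge created by the subdivision. Either it lies in no such triangle, or it is the diagonal of a rectangle. In the second case $\partial A_t/\partial l_e=0$, because the opposite angles are right angles. Thus $\partial S_{\rm R}/\partial l_e=0$. Such an edge enters (3.3) only through the off-diagonal components of $g_C$. These components and the $\partial_i\phi$ vanish on homogeneous configurations, and (3.3) has no term linear in them. Hence $\partial S_\phi/\partial l_e=0$ as well.

Consider next an edge of the original lattice. An adjacent rectangle contributes its deficit angle times half the length of its other side, whichever diagonal was chosen. The derivative $\partial S/\partial l_e$ therefore does not depend on the subdivision, and it is invariant under lattice translations and coordinate reflections.

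These symmetries act transitively on the struts of a slab, on the parallel edges of a slice and on the vertices of a slice. By the chain rule, each reduced equation is a non-zero multiple of the common derivative in one of these classes. All derivatives therefore vanish. ∎

## 5 Continuum limit

It remains to solve the reduced equations over $O(L)$ slabs. The difficulty is that the discretization breaks reparametrization invariance, so the lapse is fixed by the equations of motion [21,22]. The spacelike regime (2.4) cannot be imposed as a gauge choice. We have to show that the dynamics remains in it.

### 5.1 Expansion of the action

Let $q=(\ln a_1,\ln a_2,\ln a_3,\phi)$ and $V=a_1a_2a_3$. Introduce harmonic time by $d\tau=dt/V$, and write $v=dq/d\tau$. The continuum Lagrangian is $\frac12Q(v)-U(q)$, with
$$
Q(v)=-\frac2\kappa\sum_kv_iv_j+v_4^2,\qquad U=V^2W .
$$
The form $Q$ is non-degenerate, and we identify momenta and velocities through it. Solutions of the Einstein–scalar equations are the trajectories $z(\tau)=(q,p)$ of the Hamiltonian $\mathcal C=\frac12Q^{-1}(p)+U$ on the surface $\mathcal C=0$.

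On the lattice, set $\epsilon=1/L$ and $q_n=(\ln Ll_{n,i},\phi_n)$. We parametrize a slab by $(\bar q,w,N)$ via
$$
q^\pm=\bar q\pm\tfrac12\epsilon w,\qquad 4m^2=\epsilon^2\Big(\sum_ia_i^2-4h^2\Big),\qquad h=NV>0,\tag{5.1}
$$
with $a_i$ and $V$ evaluated at $\bar q$. Then $h_\sigma=\epsilon h+O(\epsilon^2)$, and $T=\epsilon N$ plays the role of the harmonic time step. Replacing $m$ by $T$ is an invertible change of variables and does not affect stationarity.

Let $\mathcal L(q^-,q^+,T)$ be the action of the entire slab. Following the theory of variational integrators [20], we compare it with the action $\mathcal L_{\rm E}(q^-,q^+,T)$ of the continuum trajectory that joins $q^-$ to $q^+$ in time $T$. This trajectory is not required to satisfy $\mathcal C=0$. Appendix B shows that
$$
\mathcal L=\mathcal L_{\rm E}+\epsilon^3\,\Gamma(\bar q,w,N,\epsilon),\tag{5.2}
$$
with $\Gamma$ smooth up to and including $\epsilon=0$. It also shows that
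$$
D(q,v,N):=\Gamma(q,Nv,N,0)=\frac{d_{-1}}N+d_1N+d_3N^3 ,\tag{5.3}
$$
where the $d_r(q,v)$ are smooth and
$$
d_{-1}=\frac{\Xi}{128\,\kappa}\qquad\text{on }\ \mathcal C=0 .\tag{5.4}
$$

### 5.2 The lapse

We first identify the limiting lapse. Since $\Xi\ne0$ on a compact interval, there is an $N_0>0$ such that two conditions hold along the given solution for $0<N\le N_0$:
$$
\partial_N^2D=\frac{2d_{-1}}{N^3}+6d_3N\ne0,\qquad 2NV<c_*\min_ia_i .\tag{5.5}
$$

Consider the equation
$$
N\partial_ND-D=-\frac{2d_{-1}}N+2d_3N^3=J\tag{5.6}
$$
for a constant $J$. Its left-hand side is strictly monotonic on $(0,N_0]$ and diverges as $N\to0$. We fix $J$ with sign opposite to $\Xi$ and with $|J|$ sufficiently large. Then (5.6) has a unique solution $N(\tau)\in(0,N_0)$ on the whole interval, and this solution is smooth.

Define $I(\tau)=\partial_ND$ along it. Let $D'$ denote the derivative of $D$ along the continuum flow at fixed $N$. Differentiating $NI-D=J$ gives $N\,dI/d\tau=D'$. In the parameter $s$ defined by $d\tau=N\,ds$, the curve $(z,I)$ therefore solves
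$$
\frac{dz}{ds}=N\,X_{\mathcal C}(z),\qquad\frac{dI}{ds}=D',\qquad I=\partial_ND ,\tag{5.7}
$$
on a finite interval $[0,s_{\rm f}]$, where $X_{\mathcal C}$ is the Hamiltonian vector field. By (5.5), the last equation determines $N$ as a smooth function of $(z,I)$ near this curve.

### 5.3 Existence and convergence

We now show that the exact lattice equations form a consistent one-step scheme for (5.7).

**A single slab.** Let $\hat z^\pm=(q^\pm,\hat p^\pm)$ be the endpoints of the trajectory defining $\mathcal L_{\rm E}$. Denote their velocities by $v^\pm$ and their energy by $E$. The Hamilton–Jacobi relations read $\hat p^\pm=\pm\partial\mathcal L_{\rm E}/\partial q^\pm$ and $E=-\partial\mathcal L_{\rm E}/\partial T$.

Define the lattice momenta $p^\pm=\pm\partial\mathcal L/\partial q^\pm$, and write $z^\pm=(q^\pm,p^\pm)$. From (5.2),
$$
p^\pm=\hat p^\pm+\epsilon^2\pi^\pm,\qquad\pi^\pm=\partial_w\Gamma\pm\tfrac\epsilon2\partial_{\bar q}\Gamma,\qquad\frac{\partial\mathcal L}{\partial T}=\epsilon^2\partial_N\Gamma-E .\tag{5.8}
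$$
Since $\mathcal C$ is quadratic in the momenta,
$$
\mathcal C(z^\pm)=E+\epsilon^2\rho^\pm,\qquad\rho^\pm=v^\pm\!\cdot\pi^\pm+\tfrac12\epsilon^2Q^{-1}(\pi^\pm).\tag{5.9}
$$

The equations for the bulk $q_n$ state that $z^+$ of one slab equals $z^-$ of the next. The strut equation $\partial\mathcal L/\partial T=0$ is equivalent to
$$
\mathcal C(z^-)=\epsilon^2\big(\partial_N\Gamma+\rho^-\big).\tag{5.10}
$$

**The evolution map.** To remove the degeneracy of (5.10) at $\epsilon=0$, we treat $I$ as an independent variable. Given $z=(q,p)$ and $I$, set $\bar q=q+\epsilon w/2$ and solve
$$
p^-=p,\qquad\partial_N\Gamma+\rho^-=I\tag{5.11}
$$
for $(w,N)$.

At $\epsilon=0$, these equations say that $v=w/N$ is the velocity belonging to $p$, and that $\partial_ND=I$. Their Jacobian with respect to $(v,N)$ is block triangular, and it is invertible by (5.5). The implicit function theorem gives a smooth solution for all small $\epsilon$ on a fixed neighborhood of the compact curve (5.7). There we define
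$$
(z,I)\mapsto(\tilde z,\tilde I):=\big(z^+,\ I+\rho^+-\rho^-\big).\tag{5.12}
$$

By (5.9), this map conserves $\mathcal C(z)-\epsilon^2I$ exactly. If that quantity vanishes initially, then (5.11) implies (5.10) in every slab. The orbit is then an exact solution of all reduced equations.

Let $\Psi_T$ denote the continuum flow, so that $\hat z^+=\Psi_{\epsilon N}(\hat z^-)$. We have $\pi^+-\pi^-=O(\epsilon)$ and $d\Psi_{\epsilon N}=\mathbb 1+O(\epsilon)$. The two momentum shifts in (5.8) thus cancel at order $\epsilon^2$, giving
$$
\tilde z=\Psi_{\epsilon N}(z)+O(\epsilon^3).\tag{5.13}
$$
Moreover, $v^+-v^-=\epsilon N\,dv/d\tau+O(\epsilon^2)$ and $\partial_vD=N\partial_w\Gamma|_{\epsilon=0}$. Hence
$$
\tilde I-I=(v^+-v^-)\cdot\partial_w\Gamma+\tfrac\epsilon2(v^++v^-)\cdot\partial_{\bar q}\Gamma+O(\epsilon^3)=\epsilon D'+O(\epsilon^2).\tag{5.14}
$$
The map (5.12) is therefore an Euler step of size $\epsilon$ for (5.7), up to a uniform error $O(\epsilon^2)$.

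**Initial data.** Take $q_0$ and $I_0$ from the curve (5.7) at $s=0$. Shift the initial continuum momentum by $\lambda\,(v_1,v_2,v_3,0)$. The derivative of $\mathcal C$ with respect to $\lambda$ is $V^2\sum_iH_i^2$, which is positive because $\Xi\ne0$. There is thus a $\lambda=O(\epsilon^2)$ for which $\mathcal C(z_0)=\epsilon^2I_0$.

**Iteration.** By the discrete Gronwall inequality, the iterates $(z_n,I_n)$ exist for $n\le n_*=\lfloor s_{\rm f}/\epsilon\rfloor$ and stay within $O(\epsilon)$ of the curve (5.7). In particular, $N_n$ stays within $O(\epsilon)$ of its limiting value. The strict inequality in (5.5) then gives (2.4) in every slab for large $L$. Properties 1 and 2 follow from Sec. 2.

Proposition 2 gives the equations in property 3. If $W=0$ and $\dot\phi=0$, the momentum of $\phi$ is conserved and vanishes initially. By (3.4), $\phi_n$ is then constant and the matter terms drop out.

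Finally, set $\tau_n=\tau(t_0)+\epsilon\sum_{r<n}N_r$, and let $t_n$ be the corresponding proper time. If necessary, the continuum solution is extended slightly beyond $t_{\rm f}$. A second application of Gronwall's inequality, now to (5.13), yields
$$
z_n=z(\tau_n)+O(\epsilon^2).
$$
Identify $x=\epsilon X$, and let $t$ be linear in $\vartheta$ on each slab. Then $h_\sigma=(t_{n+1}-t_n)(1+O(\epsilon))$ and $c_i=\epsilon a_i(1+O(\epsilon))$. The metric (2.2) thus equals (1.1) up to $O(\epsilon)$. This establishes property 4 and completes the proof of the theorem. ∎

### 5.4 Cosmological solutions

The condition $\Xi\neq0$ depends on the shape of the boxes, which we are free to choose. Apply the theorem to the scale factors $(a_1/r,a_2/r,a_3)$ with $r\in\mathbb N$, and pass to the covering lattice with $rL\times rL\times L$ sites. This approximates the original spacetime. As $r\to\infty$,
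$$
\Xi\to\big(\kappa\dot\phi^2-2H_1H_2\big)a_3^4H_3^2\tag{5.15}
$$
uniformly on the interval. It therefore suffices that the right-hand side has no zero.

**Kasner spacetimes.** For $W=0$, consider $a_i\propto t^{p_i}$ with $\sum_ip_i=1$ and $\kappa t^2\dot\phi^2=1-\sum_ip_i^2$. The limit (5.15) equals $2p_3^3(1-p_3)a_3^4/t^4$. Let $p_3$ be the largest exponent. Then $\frac13\le p_3<1$, except for the flat case $(0,0,1)$. Every other Kasner solution, in vacuum or with a massless field, is covered on every compact interval of $t>0$.

**Friedmann universes.** For $a_i=a$ and cubic boxes, $\Xi=5\kappa\dot\phi^2a^4H^2$. The theorem applies for any potential as long as $H\dot\phi\neq0$. The discrete solution is then isotropic, since the initial data and the map (5.12) respect permutations of the axes.

With elongated boxes, the relation $\kappa\dot\phi^2=-2\dot H$ turns (5.15) into $-2a^3\ddot aH^2$. This covers every period of accelerated expansion, including de Sitter space.

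**The model of [1,2].** For a Friedmann universe with a massless field, Appendix B gives $d_{-1}=15a^4H^4/64\kappa$ and $d_3=5a^{12}H^4/4\kappa$. Let $\eta=2h/a$, so that the 3-cells are spacelike for $\eta<1$. Using $H\propto a^{-3}$, equation (5.6) becomes
$$
\frac3\eta-\eta^3=\text{const}\cdot a^6 .\tag{5.16}
$$
If $\eta<1$ initially, the constant is positive and $\eta$ decreases as the universe expands. In the continuum limit, the expansion thus drives the lattice deeper into the spacelike regime.

<div align="center"><i>Summary.</i></div>

Spatially flat cosmology can be described in Lorentzian Regge calculus without any timelike building block. On the staggered lattice, causal regularity, exact solutions of all Regge equations and second-order convergence hold simultaneously with spacelike tetrahedra only. The timelike struts of the frustum model arise because an edge lies on the symmetry axis of each vertex, and they reappear in every isotropic lattice of prisms.

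<div align="center"><i>Closing remarks.</i></div>

**Spin-foam cosmology.** The 4-simplices constructed here are non-degenerate and Lorentzian, with spacelike boundary tetrahedra. This is the class to which the EPRL asymptotics of [4] applies. Furthermore, the action (3.2) is real on the entire range (2.3), which makes it a candidate for effective spin-foam sums free of causality violations. Our results are classical, however, and do not show that such a sum is dominated by these solutions. They also leave untouched the use of timelike tetrahedra for reference frames in the group field theory part of [1].

**Zeros of $\Xi$.** At a zero of $\Xi$, the small solution of (5.6) degenerates and the proof does not apply. This concerns bounces and a scalar field oscillating about the minimum of its potential. The constants in the theorem also depend on the time interval, so nothing is claimed at the singularity.

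**Matter and perturbations.** The vacuum result involves no choice beyond the Regge action. With matter or a cosmological constant, property 3 refers to the action (3.3), and other discretizations may source the auxiliary edges. Stability under inhomogeneous perturbations remains open.

## Appendix A: Closed form of the Regge action

Fix a cell $C_\sigma$ and set $y=4h_\sigma^2$. The lateral facets in direction $i$ have rapidity $\chi_i=\operatorname{artanh}(\sqrt y/c_i)$. They bound the cell towards the future if $\sigma_i=-$ and towards the past if $\sigma_i=+$. A wedge is thick precisely when its two facets bound the cell in the same time direction.

**Triangles.** The facets in directions $i$ and $j$ meet in four triangles with base $c_k$ and legs $m$. Each has area $\frac14c_k\sqrt Z$, where $Z=4m^2-c_k^2$. The boost angle satisfies $\cosh\theta_{ij}=\cosh\chi_i\cosh\chi_j$. Together, the four triangles contribute $\sigma_i\sigma_jc_k\sqrt Z\,\theta_{ij}$ to (3.1).

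**Rectangles.** A rectangle of area $c_ic_j$ occurs only if $\sigma_i=\sigma_j$. If $\sigma_k=-\sigma_i$, there is one, with a thick wedge of angle $2\chi_k$. If $\sigma_k=\sigma_i$, there are two, each with a thin wedge of angle $\chi_k$. In all cases the contribution is $-(\sigma_i+\sigma_j)\sigma_k\,c_ic_j\chi_k$.

Collecting the terms proportional to $\sigma_i\sigma_j$, and writing $A=c_i^2$ and $B=c_j^2$, we obtain
$$
S^{(n)}_{\rm R}=\sum_k\sum_\sigma\sigma_i\sigma_j\,c_k\,\Phi(A,B,Z),\qquad\Phi=\sqrt Z\,\theta_{ij}-\sqrt A\,\chi_j-\sqrt B\,\chi_i .\tag{A.1}
$$
Here $y=A+B-Z$, and
$$
\cosh^2\chi_i=\frac A{Z-B},\qquad\cosh^2\chi_j=\frac B{Z-A},\qquad\tanh^2\theta_{ij}=\frac{yZ}{AB}.
$$

Differentiating at fixed $B$ and $Z$, with $R=\frac12\sqrt{AB/y}$, gives
$$
\sqrt Z\,\partial_A\theta_{ij}=\frac RA+\frac R{Z-A},\qquad\sqrt B\,\partial_A\chi_i=\frac RA,\qquad\sqrt A\,\partial_A\chi_j=\frac R{Z-A}.
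$$
These terms cancel in $\partial_A\Phi$, leaving $\partial_A\Phi=-\chi_j/(2\sqrt A)$. Since $\partial_B\chi_j=1/(2\sqrt{By})$, it follows that
$$
\partial_A\partial_B\Phi=-\frac1{4\sqrt{AB\,(A+B-Z)}} .\tag{A.2}
$$

The sum over $\sigma_i$ and $\sigma_j$ in (A.1) is a mixed difference of $\Phi$ over a rectangle in the $(A,B)$-plane. The linear inequalities $0<y<A$ and $y<B$ hold at its corners by (2.3), and hence throughout. Integrating (A.2) with $A=\alpha^2$ and $B=\beta^2$ yields (3.2).

## Appendix B: Expansion of the slab action

With the variables (5.1), define for $s\in\mathbb R^3$
$$
f_\pm(s)=e^{s_1+s_2+s_3}\Big(4h^2+\sum_ia_i^2(e^{2s_i}-1)\Big)^{\pm1/2}.
$$
Consider the box $|s_i|\le\epsilon|w_i|/2$. Let $\langle\cdot\rangle_k$ be the average over its two faces orthogonal to direction $k$. Let $\langle\cdot\rangle_\omega$ be the average over its corners $s_i=\sigma_i\epsilon w_i/2$ with weights $\omega_\sigma$. Multiplying (3.2) and (3.4) by $L^3$ gives exactly
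$$
\mathcal L=\epsilon V\Big(-\frac2\kappa\sum_kw_iw_j\langle f_-\rangle_k+w_4^2\langle f_-\rangle_\omega-\frac W2\langle f_+\rangle_\omega\Big).\tag{B.1}
$$

Both averages are invariant under $s\to-s$, and $\sum_\sigma\omega_\sigma\sigma_i\sigma_j=\frac13$ for $i\neq j$. Writing $f_{ij}=\partial_i\partial_jf(0)$, we find up to $O(\epsilon^4)$
$$
\begin{aligned}
\langle f\rangle_k&=f(0)+\frac{\epsilon^2}{24}\Big(\sum_iw_i^2f_{ii}+2w_k^2f_{kk}\Big),\\
\langle f\rangle_\omega&=f(0)+\frac{\epsilon^2}8\Big(\sum_iw_i^2f_{ii}+\frac23\sum_{i<j}w_iw_jf_{ij}\Big).
\end{aligned}\tag{B.2}
$$
With $y=4h^2$ and $b_{ij}=a_i^2+a_j^2+2\delta_{ij}a_i^2$, the second derivatives are
$$
f_{-,ij}=y^{-1/2}\Big(1-\frac{b_{ij}}y+\frac{3a_i^2a_j^2}{y^2}\Big),\qquad f_{+,ij}=y^{1/2}\Big(1+\frac{b_{ij}}y-\frac{a_i^2a_j^2}{y^2}\Big).\tag{B.3}
$$
The leading term of (B.1) is $\epsilon\,\big(Q(w)/2N-NU(\bar q)\big)$, and the next is of order $\epsilon^3$.

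For the continuum action, set $v=w/N$ and write the trajectory as $\bar q+Tv\mu+T^2\zeta(\mu)$, with $|\mu|\le\frac12$ and $\zeta(\pm\frac12)=0$. The equation of motion reads
$$
\zeta''=-Q^{-1}\nabla U\big(\bar q+Tv\mu+T^2\zeta\big).
$$
By the implicit function theorem, it has a solution depending smoothly on $(\bar q,v,T)$ near $T=0$. The terms linear in $T$ integrate to zero in the Lagrangian, so
$$
\mathcal L_{\rm E}=T\big(\tfrac12Q(v)-U(\bar q)\big)+T^3F(\bar q,v,T)
$$
with $F$ smooth. The leading terms of $\mathcal L$ and $\mathcal L_{\rm E}$ agree, which proves (5.2). The function $F$ contributes only to $d_3$, and it vanishes for $W=0$.

Now insert $w=Nv=h\,(H_1,H_2,H_3,\dot\phi)$ into the $\epsilon^3$ term of (B.1). By (B.3), only the powers $h^{-1}$, $h$ and $h^3$ occur, which proves (5.3). The last terms in (B.3) give
$$
128\kappa\,d_{-1}=-e_2\sum_ku_k^2-2\sum_kH_iH_ju_k^2+\kappa\Big(\frac32\dot\phi^2+W\Big)\Big(\sum_ku_k^2+\frac23\sum_ku_iu_j\Big).
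$$
On $\mathcal C=0$ we have $e_2=\kappa(\frac12\dot\phi^2+W)$, and thus $\kappa(\frac32\dot\phi^2+W)=\kappa\dot\phi^2+e_2$. The right-hand side then equals $\Xi$, which proves (5.4).

For the massless Friedmann solution, $\kappa\dot\phi^2=6H^2$ and $\Xi=30a^4H^4$. The first term of $f_{-,ij}$ gives
$$
d_3N^3=\frac{Vh^3H^4}{2\kappa}\Big(-\frac54+\frac{15}4\Big).
$$
These are the coefficients used in (5.16).
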